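# Public and private effort on topological spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For one agent, the Moss–Parikh logic of knowledge and effort on topological spaces is decidable, and effort amounts to making some announcement. We determine what happens with several agents, on the models of van Ditmarsch, Knight and Özgün. If effort is public, then already for two agents the logic is recursively isomorphic to true second-order arithmetic. Validity at effort depth $n\ge1$ is $\Pi^1_{n+1}$-complete, also over the real line, and effort is strictly stronger than announcement. If effort may be private, then every attainable goal is attained by a finite epistemic action computed from that goal, and the logic has a finitary complete axiomatization. Private effort remains eliminable, and the logic decidable, when we add common knowledge and arbitrary fixed points and give each agent her own topology.

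## 1 Introduction

Moss and Parikh [26] proposed to treat elementary topology as a theory of knowledge, using the language
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid K\varphi\mid\blacksquare\varphi .$$
An agent's information is a neighbourhood of the actual state. The modality $K$ ranges over the points of this neighbourhood, and the *effort* modality $\blacksquare$ ranges over the smaller neighbourhoods that further observation could give her. On topological spaces this logic has a finitary axiomatization and is decidable [19, 12].

Dynamic epistemic logic has its own quantifier over gains in information, the *arbitrary announcement* modality of Balbiani et al. [4]. Building on Bjorndahl's interior modality $\mathit{int}$ [10], van Ditmarsch, Knight and Özgün [14] interpreted arbitrary announcements on topological models for the multi-agent language
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_i\varphi\mid \mathit{int}(\varphi).$$
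Their axiomatization has an infinitary rule. They asked how announcement differs from effort, and whether particular topologies yield decidable logics. They also proposed a logic of arbitrary epistemic actions with one topology for each agent. Baltag, Özgün and Vargas Sandoval [8] later proved that for a single agent the effort and announcement modalities coincide.

With several agents there are two ways to shrink neighbourhoods. In *public* effort everybody restricts attention to the same open set. In *private* effort each agent's neighbourhood still shrinks to an open set, but she may be uncertain about what the others have observed. For one agent both give the logic of Moss and Parikh. For two or more agents we prove the following.

- The logic of public effort is recursively isomorphic to true second-order arithmetic, and each nested effort modality adds exactly one level of the analytical hierarchy (Theorem 13). Some epistemic truths can always be learned by effort but not always by announcement (Theorem 14).
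- Private effort is the same as quantification over finite epistemic actions. It is axiomatized by principles of Moss and Parikh and one axiom scheme for actions (Theorem 19).
- Private effort can be eliminated, and validity is decidable, even with fixed points and several topologies (Theorem 24).

Section 2 defines the logics and gives an example. Section 3 treats public effort. Sections 4 and 5 give the axiomatization of private effort and its completeness, and Section 6 proves decidability. We compare with other work in Section 7 and then conclude.

## 2 The logics $\mathsf{Pub}$ and $\mathsf{Priv}$

Throughout, $\mathit{Prop}$ is a countably infinite set of atoms and $\mathcal A$ is a finite non-empty set of agents.

### 2.1 Syntax

**Definition 1.** The language $\mathcal L_0$ is given by the second grammar above. We obtain $\mathcal L_\blacksquare$ by adding public effort $\blacksquare$, and $\mathcal L_\Box$ by adding private effort $\Box$. The duals of $K_i,\mathit{int},\blacksquare,\Box$ are $\hat K_i,\mathit{cl},\blacklozenge,\Diamond$. A formula of $\mathcal L_0$ is *objective* if it contains no $K_i$, and *epistemic* if it contains no $\mathit{int}$. The *$\blacksquare$-depth* and *$K$-depth* of a formula are the nesting depths of $\blacksquare$ and of the knowledge modalities.

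### 2.2 Background

A map $f$ between spaces is *interior* if it is continuous and open. In that case $f^{-1}(\mathit{Int}\,Y)=\mathit{Int}\,f^{-1}(Y)$ for all $Y$. We regard a preorder as the space whose open sets are its up-sets. Such spaces are called *Alexandrov*.

Every infinite Hausdorff space has infinitely many pairwise disjoint non-empty open sets. We also use the McKinsey–Tarski mapping theorem [25]: every non-empty dense-in-itself metrizable space has an interior map onto every finite rooted preorder.

### 2.3 Structures

**Definition 2.** A *topo-model* $M=(X,\tau,(\sim_i)_{i\in\mathcal A},V)$ consists of a topological space, equivalence relations whose classes are open, and a valuation. The class $[x]_i$ is the *$i$-cell* of $x$. The open set $\bigcap_i[x]_i$ is the *block* of $x$. The restriction of $M$ to an open set $U$ is written $M|U$. A topo-model is *on* a space $Z$ if $X$ is an open subspace of $Z$.

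These are the structures of [14] in different notation. A neighbourhood function $\theta$ there corresponds to $X=\mathit{Dom}(\theta)$ and $[x]_i=\theta(x)(i)$, and $\theta|_U$ corresponds to $M|U$.

**Definition 3.** An *effort map* $f:M'\to M$ is an interior map such that $V'(p)=f^{-1}(V(p))$ for all $p$, and $x\sim'_i y$ implies $f(x)\sim_i f(y)$.

A point of $M'$ records an old state together with what has been observed. The map sends each new cell to an open subset of an old cell. The inclusions $M|U\to M$ are effort maps. Further examples come from action models [7]; see [15] for non-public announcements on topo-models.

**Definition 4.** An *action* is a finite set $E$ of events, with equivalence relations $\approx_i$ and a function $\mathit{pre}:E\to\mathcal L_0$. Put $\pi_e=\mathit{int}(\mathit{pre}(e))$. The topo-model $M\otimes E$ has domain $\{(x,e)\mid M,x\models\pi_e\}$, topologized as a subspace of $X\times E$ with $E$ discrete. Atoms depend on the first coordinate, and $(x,e)\sim_i(y,e')$ iff $x\sim_i y$ and $e\approx_i e'$.

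The projection $M\otimes E\to M$ is an effort map. A *public announcement* is an action with one event.

### 2.4 Semantics

**Definition 5.** Atoms and Boolean connectives are interpreted as usual, and
$$\begin{array}{lll}
M,x\models K_i\varphi&\text{iff}&[x]_i\subseteq[\![\varphi]\!]^M\\
M,x\models\mathit{int}(\varphi)&\text{iff}&x\in\mathit{Int}[\![\varphi]\!]^M\\
M,x\models\blacksquare\varphi&\text{iff}&M|U,x\models\varphi\text{ for all open }U\ni x\\
M,x\models\Box\varphi&\text{iff}&M',x'\models\varphi\text{ for all effort maps }f:M'\to M\text{ and all }x'\in f^{-1}(x).
\end{array}$$
The sets of valid formulas of $\mathcal L_\blacksquare$ and $\mathcal L_\Box$ are $\mathsf{Pub}$ and $\mathsf{Priv}$.

Nothing changes if the last clause is restricted to $|X'|\le|X|+\aleph_0$, since the witnesses constructed below obey this bound. For $\varphi\in\mathcal L_0$ we write $\langle!\rangle\varphi$ for "some public announcement can be made after which $\varphi$ holds". This is the arbitrary announcement diamond of [14].

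For an action $E$ and $\varphi\in\mathcal L_0$, define the $\mathcal L_0$-formula $\langle E,e\rangle\varphi$ by
$$\langle E,e\rangle p=\pi_e\wedge p,\qquad\langle E,e\rangle\neg\varphi=\pi_e\wedge\neg\langle E,e\rangle\varphi,$$
$$\langle E,e\rangle K_i\varphi=\pi_e\wedge\bigwedge_{e'\approx_i e}K_i(\pi_{e'}\to\langle E,e'\rangle\varphi),$$
and by letting $\langle E,e\rangle$ commute with $\wedge$ and $\mathit{int}$. Induction on formulas gives the following.

**Proposition 6.**
1. If $f:M'\to M$ is an effort map and $\chi$ is objective, then $M',x'\models\chi$ iff $M,f(x')\models\chi$.
2. $M,x\models\langle E,e\rangle\varphi$ iff $(x,e)$ is a point of $M\otimes E$ satisfying $\varphi$.

The system $EL_{int}$ consists of S5 for each $K_i$, S4 for $\mathit{int}$, and $K_i\varphi\to\mathit{int}(\varphi)$. By the canonical model of [14, Section 4.1], it is sound and strongly complete for $\mathcal L_0$.

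### 2.5 Example

Let $X=\mathbb R$ be the possible temperatures, about which agents $a$ and $b$ know nothing, and let $V(p)=[0,\infty)$. At $0$ the atom $p$ is true, but no effort of either kind makes it known, because $\mathit{int}(p)$ is false.

At $1$ we have $\blacklozenge K_ap$. We do not have $\blacklozenge(K_ap\wedge\neg K_bp)$, since the two agents have the same cell in every restriction. However, $\Diamond(K_ap\wedge\neg K_bp)$ holds at $1$. Take two events with preconditions $p$ and $\top$ that only $a$ can distinguish: she reads a thermometer, and $b$ does not know whether she has done so.

## 3 Non-axiomatizability of $\mathsf{Pub}$

We first show that countable models suffice, which gives the upper bounds. We then encode arithmetic.

### 3.1 Countable models

Fix a finite set $\Phi_0$ of atoms. An *$n$-type* is a conjunction containing, for each member of $\Phi_n$, either it or its negation. Put
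$$\Phi_{n+1}=\Phi_n\cup\{\mathit{int}(\textstyle\bigvee S)\mid S\text{ a set of }n\text{-types}\}.$$
These are finite sets of objective formulas.

An *$n$-matching* of $M$ and $M'$ is a bijection $B\mapsto B'$ between their blocks with two properties. It preserves and reflects lying in the same $i$-cell, for each $i$, and $B$ and $B'$ realize the same $n$-types. Points of $B$ and $B'$ are *matched* if they have the same $n$-type.

**Lemma 7.** Points matched by an $n$-matching agree on all $\mathcal L_\blacksquare$-formulas over $\Phi_0$ in which $\mathit{int}$ and $\blacksquare$ together are nested at most $n$ deep.

**Proof.** We use induction on the formula, for all $n$ and all models. The cases of atoms, Booleans and $K_i$ are immediate.

Let $x,x'$ be matched by an $(n+1)$-matching, which is also an $n$-matching, and let $U\ni x$ be open. Let $S_B$ be the set of $n$-types realized in $U\cap B$, and define the open set
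$$U'=\bigcup_B\big(B'\cap[\![\mathit{int}(\textstyle\bigvee S_B)]\!]^{M'}\big).$$
Every point of $U\cap B$ satisfies $\mathit{int}(\bigvee S_B)$. Hence $x'\in U'$, and $U'\cap B'$ realizes exactly the $n$-types in $S_B$.

If $U\subseteq[\![\psi]\!]^M$, the induction hypothesis now gives $U'\subseteq[\![\psi]\!]^{M'}$. So $\mathit{int}(\psi)$ transfers from $x$ to $x'$. By Proposition 6.1 we also have an $n$-matching of $M|U$ and $M'|U'$ that matches $x$ with $x'$. So $\blacklozenge\psi$ transfers. The converses are symmetric. ∎

**Theorem 8.** Every satisfiable $\varphi\in\mathcal L_\blacksquare$ is satisfiable
1. in a countable topo-model with finite blocks, and
2. on any given non-empty dense-in-itself metrizable space $Z$.

**Proof.** Let $M,x\models\varphi$, and choose $\Phi_0$ and $n$ so that Lemma 7 applies to $\varphi$.

*Finite blocks.* Let $\Sigma$ be the set of subformulas of members of $\Phi_n$, and let $\bar y$ be the set of members of $\Sigma$ true at $y$. Replace each block $B$ by its own copy of the finite set $\{\bar y\mid y\in B\}$. Put $\bar y\le\bar z$ iff every formula $\mathit{int}(\chi)$ in $\bar y$ is in $\bar z$, and evaluate atoms by membership.

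By induction, $\bar y$ satisfies exactly those members of $\Sigma$ that it contains. In the only non-trivial case, $\mathit{int}(\chi)\in\Sigma\setminus\bar y$. The points of $B$ satisfying all $\mathit{int}$-formulas of $\bar y$ form an open neighbourhood of $y$. So one of them, $z$, falsifies $\chi$, and $\bar y\le\bar z$. The replacement therefore gives an $n$-matching, and we may assume that $M$ has finite blocks.

*Countably many blocks.* Closing under witnesses in $\omega$ steps, choose a countable union of blocks $Y\ni x$ and a countable family of open sets $\mathcal U\ni X$ such that, for all $U\in\mathcal U$, $y\in U\cap Y$ and $\psi\in\mathcal L_\blacksquare$:

- if $M|U,y\models\hat K_i\psi$, then some witnessing point is in $Y$;
- if $M|U,y\models\blacklozenge\psi$, then some witnessing open set is in $\mathcal U$.

For such $U$ and $y$ we show by induction that $M|U,y\models\psi$ iff $M|(U\cap Y),y\models\psi$. The case of $\mathit{int}$ holds because $Y$ is open. The first condition handles $\hat K_i$, and the second handles $\blacklozenge$ from left to right. From right to left, an open subset of $U\cap Y$ is an open subset of $U$, so the same witness serves. Thus $M|Y,x\models\varphi$, which proves (1).

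For (2), choose pairwise disjoint non-empty open sets $Z_y\subseteq Z$ for $y\in Y$. Each has an interior map onto the finite preorder $\{z\mid y\le z\}$. Together these form an interior surjection $\bigcup_yZ_y\to Y$. Pulling back the valuation and the relations gives a topo-model on $Z$. By Proposition 6.1 it has an $n$-matching with $M|Y$. ∎

In particular, $\mathsf{Pub}$ is the logic of the real line, of the rationals, and of the Cantor space.

**Corollary 9.** Validity for formulas of $\blacksquare$-depth at most $n$ is $\Pi^1_{n+1}$, uniformly in $n$.

**Proof.** The models of Theorem 8.1 are countable preorders, so they are coded by subsets of $\omega$. We show by induction on $n$ that truth at depth at most $n$ is a $\Delta^1_{n+1}$ relation between model, point and formula.

The relation $M,x\models\varphi$ says that some (equivalently, every) table that assigns sets to the subformulas of $\varphi$ and obeys the semantic clauses puts $x$ in the set for $\varphi$. The clauses other than those for $\blacksquare$ are arithmetical. By induction, the right-hand side of a clause for $\blacksquare$ is $\Pi^1_n$. So obeying the clauses is $\Delta^1_{n+1}$, and hence so is truth. Validity adds a universal quantifier over models. ∎

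### 3.2 Encoding arithmetic

For the rest of Section 3, let $a,b$ be distinct agents, let $n\ge1$, and let $\sigma$ be a $\Sigma^1_{n+1}$ sentence of arithmetic.

On the *grid* $\omega^k$, the function $s_j$ increments the $j$-th coordinate and $z_j$ resets it to $0$. Let $F=\{s_j,z_j\mid 1\le j\le k\}$. *Grid formulas* are modal formulas built from set variables, with diamonds $\langle f\rangle$ and $\langle f^-\rangle$ for each $f\in F$ and its converse.

**Lemma 10.** From $\sigma$ one can compute $k$, disjoint finite sets $\mathcal P_0,\dots,\mathcal P_n$ of variables for subsets of $\omega^k$, and a grid formula $\eta$, such that $\sigma$ is true iff
$$\exists\mathcal P_0\,\forall\mathcal P_1\,\exists\mathcal P_2\cdots\ \big(\eta\text{ holds at }(0,\dots,0)\big).$$

**Proof.** Write $\sigma$ with $n+1$ alternating blocks of relation quantifiers and a first-order matrix. Replace $+$ and $\times$ by relation variables in the first block, and conjoin their recursive definitions to the matrix. We may then assume that all atomic formulas have the form $x=0$, $y=x+1$, $x=y$ or $R(y_1,\dots,y_r)$.

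Using new variables $x_1,x_2,\dots$, replace $R(y_1,\dots,y_r)$ by $\exists x_1\dots x_r(\bigwedge_l x_l=y_l\wedge R(x_1,\dots,x_r))$. Extend these variables to a list $x_1,\dots,x_k$ of all individual variables. Replace $R(x_1,\dots,x_r)$ by $\exists x_{r+1}\dots x_k\,P_R(x_1,\dots,x_k)$, quantifying over $P_R$ in place of $R$.

Now read points of the grid as assignments. Then $\exists x_j$ is $\langle z_j\rangle\langle z_j^-\rangle$, and $x_j=0$ is $\neg\langle s_j^-\rangle\top$. For $i\ne j$, add a variable $I_{ij}$ to the first block and conjoin the universal closures of
$$(x_i=0\vee x_j=0)\to\big(I_{ij}\leftrightarrow(x_i=0\wedge x_j=0)\big),\qquad I_{ij}\leftrightarrow\langle s_i\rangle\langle s_j\rangle I_{ij}.$$
These force $I_{ij}$ to express $x_i=x_j$. Finally, $x_j=x_i+1$ is $\langle s_i\rangle I_{ij}$. ∎

The *cell graph* $G(M)$ is the bipartite graph whose vertices are the $a$-cells and the $b$-cells of $M$. An $a$-cell and a $b$-cell are adjacent if they intersect. Given a point $x$, we call $h=[x]_a$ the *hub* and the edge from $h$ to $[x]_b$ the *root edge*.

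The intersections of $a$-cells with $b$-cells are disjoint open sets. Therefore **the graphs $G(M|U)$, for open $U\ni x$, are exactly the subgraphs of $G(M)$ that contain the root edge**, where isolated vertices are ignored. Below, "subgraph" means such a subgraph.

We use the following atoms as colours, for $f\in F$ and $P\in\bigcup_l\mathcal P_l$:
$$a\text{-colours: } H,\ m,\ o,\ P^+,\ P^-,\ f_1,\ f_3;\qquad b\text{-colours: } N,\ r,\ f_2.$$
Let $\langle c\rangle\varphi$ be $\hat K_a(c\wedge\varphi)$ if $c$ is a $b$-colour, and $\hat K_b(c\wedge\varphi)$ if $c$ is an $a$-colour. For a word $w$ of colours, $\langle w\rangle$ is the corresponding string of diamonds and $[w]$ is its dual. We write $\underline c$ for $\langle c\rangle\top$, read "has a $c$-mark". Inside modalities, $f$ abbreviates the word $f_1f_2f_3N$, and $f^-$ abbreviates $f_3f_2f_1N$.

Let $\mathit{col}$ be $H\wedge r\wedge(K_aK_b)^d\zeta$. Here $\zeta$ says, for $i=a,b$, that at most one $i$-colour holds and that $c\to K_ic$ for each $i$-colour $c$. The number $d$ is chosen larger than the $K$-depths of the formulas $\alpha,\beta,\mathit{st}_l,\chi_l$ below.

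If $\mathit{col}$ holds at $x$, then each $i$-cell within distance $d$ of $h$ has at most one $i$-colour, and that colour holds throughout the cell. So the formulas below can be read at the vertex $h$ of the cell graph. In this reading $\langle c\rangle$ means "at some neighbour of colour $c$", and $\blacksquare$ means "in all subgraphs". A *$w$-walk* is a walk whose vertices after the first have the colours listed in $w$.

Let $g$ range over the empty word and the words $f,f^-$ for $f\in F$. Let $\mathcal E$ consist of the pairs of words
$$(f,f),\qquad(s_is_j,\ s_js_i),\qquad(s_iz_j,\ z_js_i),\qquad(s_jz_j,\ z_j)\qquad(f\in F,\ i\neq j).$$
Define
$$\mathit{whole}=\langle N\rangle\underline o\wedge[N]\bigwedge_f\langle f\rangle\underline H,$$
$$\alpha=\mathit{whole}\wedge[N]\Big(\underline m\wedge\bigwedge_g[g]\underline H\wedge\big(\underline o\to\bigwedge_j\langle z_j\rangle\underline o\big)\wedge\big(\underline o\vee\bigvee_j\langle s_j^-\rangle\top\big)\Big).$$
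Let $\beta$ be the conjunction of
$$\begin{array}{ll}
(\beta_1)&[N\,g\,H]\,\underline r\quad\text{for all }g,\\[2pt]
(\beta_2)&[N]\neg(\langle u\rangle\underline m\wedge\langle v\rangle\neg\underline m)\quad\text{for all }(u,v)\in\mathcal E,\\[2pt]
(\beta_3)&\neg\big(\langle N\rangle(\underline o\wedge\underline m)\wedge\langle N\rangle(\underline o\wedge\neg\underline m)\big),\\[2pt]
(\beta_4)&\langle N\rangle\underline m\to\langle N\rangle\big(\underline m\wedge\bigwedge_j[s_j^-]\neg(\underline m\wedge\underline H)\big).
\end{array}$$

**Lemma 11.** Suppose $M,x\models\mathit{col}\wedge\alpha\wedge\blacksquare\beta$, and let $D$ be the set of $N$-neighbours of $h$.
1. All $f$-walks and $f^-$-walks from $D$ end in $D$. The $f$-walks make $D$ isomorphic to the grid, and the origin is its only element with an $o$-mark.
2. Every subgraph satisfying $\mathit{whole}$ has the same set $D$, the same origin, and the same relations on $D$.

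**Proof.** (1) Suppose an $NgH$-walk from $h$ ends in $h'\ne h$. Deleting the edges from $h'$ to vertices of colour $r$ preserves the walk and the root edge, and falsifies $\beta_1$. So all such walks end in $h$. For empty $g$, this says that $h$ is the only $H$-neighbour of any element of $D$. By $\alpha$, the end of a $g$-walk from $D$ has an $H$-neighbour. That neighbour must be $h$, so the walk ends in $D$.

Let $(u,v)\in\mathcal E$. Suppose a $u$-walk and a $v$-walk from one element of $D$ end in distinct vertices $y$ and $y'$. Both have $m$-marks. Deleting the edges from $y'$ to vertices of colour $m$ falsifies $\beta_2$. Together with $\mathit{whole}$, this shows that each $f\in F$ is a total function on $D$ and that the equations listed in $\mathcal E$ hold, with words applied from left to right. The same argument with $\beta_3$ shows that exactly one element $y_0\in D$ has an $o$-mark. By $\alpha$, each $z_j$ fixes $y_0$.

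The union of the relations $s_j$ is well-founded. Otherwise there is a non-empty $Y\subseteq D$ each of whose elements has a predecessor in $Y$. Deleting the $m$-marks of the elements of $D\setminus Y$ then falsifies $\beta_4$.

Define $\iota(n_1,\dots,n_k)=s_1^{n_1}\cdots s_k^{n_k}(y_0)$. By the equations, $\iota$ commutes with all $f\in F$. By $\alpha$, each element other than $y_0$ has a predecessor, so $\iota$ is onto by well-founded induction. Suppose $\iota(\bar n)=\iota(\bar n')$. Applying all $z_i$ with $i\ne j$ gives $s_j^{n_j}(y_0)=s_j^{n'_j}(y_0)$. As $s_j$ has no cycles, $n_j=n'_j$. So $\iota$ is an isomorphism.

(2) Let $D'\subseteq D$ be the set of $N$-neighbours of $h$ in the subgraph. By $\mathit{whole}$, it contains $y_0$, still with an $o$-mark. For $y\in D'$ and $f\in F$, some $f$-walk from $y$ survives. It ends in $f(y)$, which retains an $H$-neighbour, necessarily $h$. Thus $D'$ is closed under $F$, so $D'=D$ and all the functions survive. Their converses survive as well, since $f^-$-walks are reversed $f$-walks. ∎

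We now simulate the set quantifiers. A variable $P$ is undecided while both marks $P^+,P^-$ are present, and decided when exactly one is. For $0\le l\le n$ put
$$\mathit{st}_l=\mathit{whole}\wedge[N]\Big(\bigwedge_{j\le l,\ P\in\mathcal P_j}(\underline{P^+}\leftrightarrow\neg\underline{P^-})\ \wedge\bigwedge_{j>l,\ P\in\mathcal P_j}(\underline{P^+}\wedge\underline{P^-})\Big).$$
Let $\eta'$ be $\eta$ with $\underline{P^+}$ in place of each $P$. Define
$$\chi_n=\langle N\rangle(\underline o\wedge\eta'),\qquad
\chi_{l-1}=\begin{cases}\blacksquare(\mathit{st}_l\to\chi_l)&l\text{ odd},\\ \blacklozenge(\mathit{st}_l\wedge\chi_l)&l\text{ even},\end{cases}$$
$$\varphi_\sigma=\mathit{col}\wedge\alpha\wedge\mathit{st}_0\wedge\blacksquare\beta\wedge\chi_0 .$$
This formula has $\blacksquare$-depth $n$ and does not contain $\mathit{int}$.

**Proposition 12.** If $\varphi_\sigma$ is satisfiable, then $\sigma$ is true. If $\sigma$ is true, then $\varphi_\sigma$ is satisfiable on every space with infinitely many pairwise disjoint non-empty open sets.

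**Proof.** Assume $\mathit{col}\wedge\alpha\wedge\mathit{st}_0\wedge\blacksquare\beta$, and identify $D$ with the grid. By Lemma 11.2, a subgraph satisfying $\mathit{st}_l$ assigns a subset of the grid to each $P\in\mathcal P_0\cup\dots\cup\mathcal P_l$, namely the set of points with a $P^+$-mark.

For $l<n$, its subgraphs satisfying $\mathit{st}_{l+1}$ extend this assignment, since a decided variable cannot lose its only mark. Every extension to $\mathcal P_{l+1}$ arises, by deleting the appropriate marks. By downward induction on $l$, the formula $\chi_l$ holds in a subgraph satisfying $\mathit{st}_l$ iff its assignment satisfies the part of the statement in Lemma 10 that follows the block $\mathcal P_l$. The case $l=0$ gives the first claim.

Now let $\sigma$ be true, and fix witnesses for $\mathcal P_0$. Build a bipartite graph from:

- a vertex $h$ of colour $H$, joined by the root edge to a vertex of colour $r$;
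- for each $y\in\omega^k$, a vertex of colour $N$ adjacent to $h$;
- for each $y$ and $f$, a path from $y$ to $f(y)$ through three new vertices of colours $f_1,f_2,f_3$;
- new leaves giving an $m$-mark to every $y$, an $o$-mark to the origin, and the marks $P^\pm$ prescribed by $\mathit{st}_0$ and the witnesses.

It satisfies $\alpha\wedge\mathit{st}_0$. Every subgraph satisfies $\beta_1$, because $h$ is the only vertex of colour $H$ and the root edge survives. It satisfies $\beta_2$ and $\beta_3$, because surviving walks compute the grid functions and only the origin can have an $o$-mark. For $\beta_4$, take an $m$-marked neighbour of $h$ with least coordinate sum. Thus $\blacksquare\beta$ holds, and so does $\chi_0$ by the first part of the proof.

To realize the graph, assign pairwise disjoint non-empty open sets to its edges. Let the cell of a vertex be the union of the sets assigned to its edges, and make each colour true on the cells of that colour. Give any other agents a single cell. Then $\varphi_\sigma$ holds at every point of the set assigned to the root edge. ∎

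**Theorem 13.** Let there be at least two agents.
1. For each $n\ge1$, the valid formulas of $\blacksquare$-depth at most $n$ form a $\Pi^1_{n+1}$-complete set.
2. $\mathsf{Pub}$ is recursively isomorphic to the set of true sentences of second-order arithmetic.

The lower bounds hold without $\mathit{int}$, and over every class of spaces that contains an infinite Hausdorff space.

**Proof.** Combine Corollary 9 and Proposition 12. Both are uniform in $n$, so there are many-one reductions in both directions in (2). Padding makes them injective, and Myhill's isomorphism theorem applies. ∎

A recursive system of axioms and rules with countably many premises, such as that of [14], has a $\Pi^1_1$ set of theorems. So no such system axiomatizes even the validities of depth one. Also, "there is a non-constructible real" is a $\Sigma^1_3$ sentence $\sigma$. For this $\sigma$, the validity of the depth-two formula $\neg\varphi_\sigma$ is independent of ZFC, if ZFC is consistent.

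### 3.3 Announcement and effort

Following [9, 4], call an epistemic formula $\psi$ *knowable by announcement* if $\psi\to\langle!\rangle K_a\psi$ is valid. Call it *knowable by effort* if $\psi\to\blacklozenge K_a\psi$ is valid.

**Theorem 14.** With at least two agents, knowability by effort is $\Pi^1_2$-complete, whereas knowability by announcement is recursively enumerable. Hence some epistemic formula is knowable by effort but not by announcement.

**Proof.** The upper bound for effort is Corollary 9. For $n=1$, the formula $\varphi_\sigma$ is equivalent to $\gamma\wedge\blacksquare\delta$, where $\gamma=\mathit{col}\wedge\alpha\wedge\mathit{st}_0$ and $\delta=\beta\wedge(\mathit{st}_1\to\chi_1)$. Both are epistemic. Moreover $\delta$ is a Boolean combination of $\hat K_a$-formulas, so its truth value is constant on $a$-cells. With a new atom $q$, put
$$\psi=(\gamma\wedge q\wedge\neg K_aq)\vee\neg\delta .$$

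Suppose $\psi\wedge\blacksquare\neg K_a\psi$ holds at a point. Since $\neg\delta\to K_a\psi$ is valid, $\blacksquare\delta$ holds there. Hence so do $\delta$ and $\gamma$, and $\sigma$ is true.

Conversely, let $\sigma$ be true. In the model of Proposition 12, make $q$ true exactly on the set assigned to the root edge, and take $x$ in this set. Then $\psi$ holds at $x$. In each restriction containing $x$, the formula $\delta$ holds throughout the $a$-cell of $x$. So $K_a\psi$ would imply the contradictory $K_a(q\wedge\neg K_aq)$. Thus $\psi$ is knowable by effort iff $\sigma$ is false.

Finally, an epistemic formula $\psi$ is knowable by announcement iff the recursive set
$$\{\psi\}\cup\{\neg\langle E,e\rangle K_a\psi\mid E=\{e\}\text{ a public announcement}\}\subseteq\mathcal L_0$$
is unsatisfiable. By strong completeness of $EL_{int}$, this condition is recursively enumerable. Knowability by announcement implies knowability by effort, and the two sets have different complexities, so the inclusion is proper. ∎

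## 4 Axiomatization of $\mathsf{Priv}$

**Definition 15.** Derivability in the system of Table 1 is written $\vdash$.

| Name | Axiom or rule |
|---|---|
| ($EL_{int}$) | the axioms and rules of $EL_{int}$, for all formulas of $\mathcal L_\Box$ |
| ($\Box$-K) | $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$ |
| (Per) | $\chi\to\Box\chi$, for objective $\chi$ |
| (Cross) | $K_i\Box\varphi\to\Box K_i\varphi$ |
| (Act) | $\langle E,e\rangle\varphi\to\Diamond\varphi$, for $\varphi\in\mathcal L_0$ |
| (Nec) | from $\varphi$, infer $\Box\varphi$ |

*Table 1: Axiomatization of private effort.*

(Cross) is the cross axiom of Moss and Parikh, and (Per) extends their persistence axiom for atoms. All rules are finitary.

**Proposition 16.** The system is sound.

**Proof.** (Per) is Proposition 6.1. (Act) follows from Proposition 6.2, since the projection from $M\otimes E$ is an effort map. For (Cross), let $M,x\models K_i\Box\varphi$, let $f:M'\to M$ be an effort map with $f(x')=x$, and let $y'\sim'_ix'$. Then $f(y')\sim_ix$, so $M,f(y')\models\Box\varphi$ and $M',y'\models\varphi$. The other cases are immediate. ∎

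## 5 Completeness

Fix $\varphi\in\mathcal L_0$ of $K$-depth $n$. We construct a formula $\varphi^\circ\in\mathcal L_0$ equivalent to $\Diamond\varphi$, and an action that achieves $\varphi$ whenever $\varphi^\circ$ holds.

Let $\Lambda$ be the set of subformulas of $\varphi$ of the form $K_i\psi$, for any agent $i$. A *guess* is a set $\kappa\subseteq\Lambda$. Write $\kappa\equiv_i\lambda$ if the two guesses contain the same formulas beginning with $K_i$. For a subformula $\psi$ of $\varphi$, obtain the objective formula $\psi^\kappa$ by replacing each outermost member of $\Lambda$ by $\top$ if it is in $\kappa$, and by $\bot$ otherwise. Define
$$\rho^0_\kappa=\mathit{int}\Big(\bigwedge_{K_i\psi\in\kappa}\psi^\kappa\Big),\qquad
\rho^{l+1}_\kappa=\rho^0_\kappa\wedge\bigwedge_{K_i\psi\in\Lambda\setminus\kappa}\hat K_i\bigvee_{\lambda\equiv_i\kappa}(\rho^l_\lambda\wedge\neg\psi^\lambda),$$
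$$\varphi^\circ=\bigvee_\kappa(\rho^n_\kappa\wedge\varphi^\kappa).$$

**Lemma 17.** The formula $\varphi\to\varphi^\circ$ is valid.

**Proof.** Let $\kappa(x)$ be the set of members of $\Lambda$ true at $x$. It is constant on the block of $x$, which is open. So each subformula $\psi$ of $\varphi$ agrees with $\psi^{\kappa(x)}$ throughout that block. As knowledge is truthful, $x\models\rho^0_{\kappa(x)}$.

If $K_i\psi\in\Lambda\setminus\kappa(x)$, then some $y\sim_ix$ falsifies $\psi$, and $\kappa(y)\equiv_i\kappa(x)$. By induction on $l$, it follows that $x\models\rho^l_{\kappa(x)}$ for all $x$ and $l$. Hence, if $\varphi$ holds at $x$, so does the disjunct of $\varphi^\circ$ for $\kappa(x)$. ∎

The events of the action $E_\varphi$ are the sequences
$$e=\kappa_0\,i_1\,\kappa_1\cdots i_l\,\kappa_l\qquad(0\le l\le n)$$
in which $\kappa_{j-1}\equiv_{i_j}\kappa_j$ and consecutive agents are distinct. Put $|e|=l$ and $\kappa(e)=\kappa_l$. An event $e\,i\,\lambda$ is an *$i$-child* of $e$, and $\approx_i$ is the equivalence relation generated by being an $i$-child. Each $\approx_i$-class consists of a *head*, which is not an $i$-child, and all the $i$-children of that head. The preconditions are
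$$\mathit{pre}(\kappa)=\rho^n_\kappa,\qquad\mathit{pre}(e\,i\,\lambda)=\rho_\lambda^{\,n-|e|-1}\wedge\hat K_i\,\mathit{pre}(e).$$
They define open sets, so $\pi_e$ is equivalent to $\mathit{pre}(e)$.

**Lemma 18 (Truth Lemma).** Let $(x,e)$ be a point of $M\otimes E_\varphi$, and let $\psi$ be a subformula of $\varphi$ of $K$-depth at most $n-|e|$. Then $(x,e)\models\psi$ iff $M,x\models\psi^{\kappa(e)}$.

**Proof.** We use induction on $\psi$. Atoms and Booleans are immediate.

**Case** $\mathit{int}(\chi)$. The points with second coordinate $e$ form an open set, which projects homeomorphically onto an open subset of $X$. The induction hypothesis applies at all these points.

**Case** $K_i\chi$. Here $|e|<n$. Let $e_0$ be the head of the $\approx_i$-class of $e$, so that $|e_0|\le|e|$. Every $e'$ in this class has $|e'|\le|e|+1$ and $\kappa(e')\equiv_i\kappa(e)$. The induction hypothesis therefore applies to $\chi$ throughout the $i$-cell of $(x,e)$.

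Suppose $K_i\chi\in\kappa(e)$, and let $(y,e')\sim_i(x,e)$. Then $K_i\chi\in\kappa(e')$ and $y\models\rho^0_{\kappa(e')}$. So $y\models\chi^{\kappa(e')}$, and $(y,e')\models\chi$.

Suppose $K_i\chi\notin\kappa(e)$. Some $x_0\sim_ix$ satisfies $\mathit{pre}(e_0)$: take $x$ if $e=e_0$, and otherwise use the second conjunct of $\mathit{pre}(e)$. Thus $x_0\models\rho^{\,n-|e_0|}_{\kappa(e_0)}$. This gives $y\sim_ix_0$ and $\lambda\equiv_i\kappa(e_0)$ with $y\models\rho_\lambda^{\,n-|e_0|-1}\wedge\neg\chi^\lambda$. Then $(y,e_0\,i\,\lambda)$ is a point of the $i$-cell of $(x,e)$, and it falsifies $\chi$. ∎

**Theorem 19.** For every $\varphi\in\mathcal L_0$, the formulas
$$\Diamond\varphi,\qquad\varphi^\circ,\qquad\bigvee_\kappa\langle E_\varphi,\kappa\rangle\varphi$$
are provably equivalent. Every formula of $\mathcal L_\Box$ is provably equivalent to a computable formula of $\mathcal L_0$, and the system of Table 1 is complete.

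**Proof.** By Lemmas 17 and 18 and completeness of $EL_{int}$,
$$\vdash\varphi\to\varphi^\circ\qquad\text{and}\qquad\vdash\varphi^\circ\to\bigvee_\kappa\langle E_\varphi,\kappa\rangle\varphi .$$
By (Act), the last disjunction provably implies $\Diamond\varphi$.

Next, $\vdash\Diamond\varepsilon\to\varepsilon$ whenever $\varepsilon$ is built from objective formulas by $\wedge$, $\vee$ and the $\hat K_i$. The base case is (Per) contraposed. Normality of $\Box$ handles $\wedge$ and $\vee$. For $\hat K_i$, use (Cross) in the form $\Diamond\hat K_i\varepsilon\to\hat K_i\Diamond\varepsilon$. Since $\varphi^\circ$ has this shape, we obtain $\vdash\Diamond\varphi\to\Diamond\varphi^\circ$ and $\vdash\Diamond\varphi^\circ\to\varphi^\circ$. This closes the cycle of implications.

All modalities are normal, so provable equivalents can be substituted for each other. We may therefore eliminate $\Box$ from the inside out. By soundness, a valid formula reduces to a valid formula of $\mathcal L_0$, which is derivable in $EL_{int}$. ∎

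**Corollary 20.**
1. From $\varphi\in\mathcal L_\Box$ one can compute an action $E$ such that, in all topo-models, $M,x\models\Diamond\varphi$ iff some point $(x,e)$ of $M\otimes E$ satisfies $\varphi$.
2. With one agent, replacing $\Box$ by $\blacksquare$ preserves truth.

**Proof.** For (1), reduce $\varphi$ to $\mathcal L_0$ and apply the theorem.

For (2), by the elimination it suffices to compare $\Diamond\varphi$ and $\blacklozenge\varphi$ for $\varphi\in\mathcal L_0$. Clearly $\blacklozenge\varphi$ implies $\Diamond\varphi$. Conversely, let $f:M'\to M$ and $x'$ witness $\Diamond\varphi$, and let $C$ be the cell of $x'$. Then $f$ restricts to an interior surjection from $C$ onto the open set $f[C]$. Both $M'|C$ and $M|f[C]$ have a single cell, so this map preserves and reflects all of $\mathcal L_0$. Thus $f[C]$ witnesses $\blacklozenge\varphi$. ∎

## 6 Decidability

We prove decidability in a setting that includes common knowledge and different observational powers.

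### 6.1 Several topologies and fixed points

Fix a finite set $T$ disjoint from $\mathcal A$, and an element $t_i\in T$ for each agent $i$.

**Definition 21.** A *general model* is a tuple $(X,(\tau_t)_{t\in T},(\sim_i)_{i\in\mathcal A},V)$ of topologies, equivalence relations and a valuation on $X$, in which every $i$-cell is $\tau_{t_i}$-open. Effort maps must now be interior for each $\tau_t$. The language $\mathcal L^\mu$ is the $\mu$-calculus with modalities $K_i$ and $\mathit{int}_t$. The language $\mathcal L^\mu_\Box$ also allows $\Box$ to be applied to any sentence, that is, any formula without free fixed-point variables.

For $|T|=1$ these are the topo-models. For distinct $t_i$, each agent has her own topology. Common knowledge of $\varphi$ in a group $B$ is $\nu Z.\bigwedge_{i\in B}K_i(\varphi\wedge Z)$. We take formulas of $\mathcal L^\mu$ in negation normal form.

A family of filters $F_t(x)$ on $X$, one for each point $x$, interprets a modality $[t]$ by $[t]Y=\{x\mid Y\in F_t(x)\}$, with dual $\langle t\rangle$. It *induces* the topology whose open sets are the $O$ with $O\subseteq[t]O$. In that topology, $\mathit{int}_t(\chi)$ is $\nu Z.(\chi\wedge[t]Z)$. Every topology is induced by its neighbourhood filters.

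We use three known facts. The first two are the game semantics for fixed points of monotone operators [3, 5]. The games are parity games between Verifier and Refuter, so winning strategies can be taken positional.

**(G1)** A sentence is true at a point iff Verifier wins its evaluation game. Relational modalities have the usual moves. At $([t]\chi,x)$, Verifier picks a member of $F_t(x)$ and Refuter picks a point in it. At $(\langle t\rangle\chi,x)$ the roles are exchanged.

**(G2)** Let $Z_q=\psi_q$, for $q\in Q$, be a finite system of positive equations with priorities $\Omega(q)$. At a position $(x,q)$, Verifier picks $Y\subseteq X\times Q$ such that $\psi_q$ holds at $x$ when each $Z_{q'}$ denotes $\{y\mid(y,q')\in Y\}$. Refuter picks the next position from $Y$. For each $q$, the set of $x$ such that Verifier wins from $(x,q)$ is defined by a sentence computed from the equations by substitution and binding with $\mu$ and $\nu$.

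The third fact concerns rooted trees with arbitrary branching and labels from a finite set. The *expansion* $W^\omega$ of a tree $W$ is obtained by recursively replacing each child by $\omega$ copies. An *automaton* has a finite state set $Q$, initial states $Q_0$, and for each state $q$ a label, a priority $\Omega(q)$, and a family $\Delta(q)$ of subsets of $Q$. A *run* assigns a state to every node so that:

- the root has an initial state, and every node has the label of its state;
- the set of states of the children of a node in state $q$ belongs to $\Delta(q)$;
- every infinite branch satisfies the parity condition.

**(JW)** From a monadic second-order sentence $\Theta$ one can compute an automaton that has a run on $W^\omega$ iff $W^\omega\models\Theta$, for every tree $W$. It is decidable whether an automaton has a run on some tree.

This is due to Janin and Walukiewicz [23, 24]. We have put labels into the states of their $\mu$-automata. On expanded trees, the copies of a child allow a run to use one state per node.

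**Lemma 22.** Let the topologies of a general model $M$ be induced by filters $F_t(x)$, and let $M,x_0\models\varphi$ for a sentence $\varphi\in\mathcal L^\mu$. There are sets $O_t(x)\in F_t(x)$ with the following property. Choose any $R_t(x)\in F_t(x)$ with $R_t(x)\subseteq O_t(x)$, and replace each $\tau_t$ by the topology of sets closed under the relation $R_t$. The result is an Alexandrov general model in which $\varphi$ holds at $x_0$.

**Proof.** Express $\mathit{int}_t$ and $\mathit{cl}_t$ by fixed points of $[t]$ and $\langle t\rangle$, and fix a positional winning strategy for Verifier. Let $O_t(x)$ be the intersection of the finitely many sets she picks at positions $([t]\chi,x)$ and of the cells $[x]_i$ with $t_i=t$. Then the cells remain open in the new topologies.

Consider the evaluation game with $[t]$ interpreted by the relation $R_t$. At $([t]\chi,x)$, any choice of Refuter in $R_t(x)$ is a legal reply to Verifier's original move. At $(\langle t\rangle\chi,x)$, Verifier plays as though Refuter had picked the set $R_t(x)$. All resulting plays follow her original strategy, so she wins. ∎

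### 6.2 Eliminating effort

Fix a sentence $\varphi\in\mathcal L^\mu$. We consider trees whose labels have three parts: a valuation of the atoms of $\varphi$, a *kind* in $\mathcal A\cup T$, and a *tag*, which is a set of subformulas of $\varphi$. A child of kind $d$ is a *$d$-child*. On such a tree $W$, let $\sim_i$ be the equivalence relation generated by the edges to $i$-children and to $t_i$-children.

A *selection* $R$ chooses, for each node $v$ and each $t\in T$, a set $R_t(v)$ of $t$-children of $v$. This set must contain a child with each tag that occurs among the $t$-children of $v$. Let $M(W,R)$ be the general model on all nodes of $W$, with the relations $\sim_i$, in which the $\tau_t$-open sets are those closed under $R_t$.

Call $W$ *good* if its root satisfies $\varphi$ in $M(W,R)$ for every selection $R$. A selection is given by a set of nodes, and transitive closures and fixed points are definable in monadic second-order logic. So goodness is a monadic second-order property. Let $\mathbb A$ be its automaton from (JW).

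**Lemma 23.**
1. Every tree on which $\mathbb A$ has a run is good.
2. Let $M,x\models\varphi$, where $M$ is Alexandrov with preorders $\le_t$. There are a tree with a run of $\mathbb A$ and a valuation-preserving map $g$ from it to $M$, sending the root to $x$. For each node $v$, the map $g$ sends the $i$-children of $v$ onto $[g(v)]_i$ and the $t$-children of $v$ onto $\{y\mid g(v)\le_ty\}$.

**Proof.** (1) A run on $W$ lifts to $W^\omega$, so $W^\omega$ is good. A selection $R$ on $W$ lifts to the selection $R^\omega$ consisting of all copies of selected nodes. The projection $M(W^\omega,R^\omega)\to M(W,R)$ is a bounded morphism for all the preorders and equivalence relations, since paths in the tree project and lift. It therefore preserves $\varphi$.

(2) Unravel $M$ from $x$ along the relations $\sim_i$ and $\le_t$, taking $\omega$ copies of each successor. Let $g$ be the last-point map. Fix a positional winning strategy for Verifier in the relational evaluation game for $\varphi$ at $x$. Tag a $t$-child $w$ of $v$ with the set of formulas $\mathit{cl}_t(\chi)$ for which the strategy moves from $(\mathit{cl}_t(\chi),g(v))$ to $g(w)$. Other tags are empty, and the kind of the root is arbitrary.

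Let $R$ be a selection. Since $\le_{t_i}$ is contained in $\sim_i$, the map $g$ preserves all relations of $M(W,R)$. So Refuter's moves project to $M$. Verifier copies her moves for $\hat K_i\chi$ by going to an $i$-child. She copies her moves for $\mathit{cl}_t(\chi)$ by going to a selected child whose tag contains that formula. Hence the tree is good. It is an expansion, so it has a run. ∎

**Theorem 24.** Every sentence of $\mathcal L^\mu_\Box$ can be effectively translated into a sentence of $\mathcal L^\mu$ that is equivalent on all general models. Validity for $\mathcal L^\mu_\Box$ is decidable. In particular, $\mathsf{Priv}$ is decidable.

**Proof.** By Lemmas 22 and 23, the sentence $\varphi\in\mathcal L^\mu$ is satisfiable iff $\mathbb A$ has a run on some tree. So $\mathcal L^\mu$ is decidable. It remains to compute a sentence $\varphi^*\in\mathcal L^\mu$ equivalent to $\Diamond\varphi$, after which $\Box$ can be eliminated from the inside out.

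For $\Gamma\subseteq Q$, let $\Gamma_d$ be the set of its states of kind $d$. Let $\mathit{val}(q)$ be the conjunction of literals describing the valuation in the label of $q$. With the priorities of $\mathbb A$, consider the system
$$Z_q=\mathit{val}(q)\wedge\bigvee_{\Gamma\in\Delta(q)}\Big[\bigwedge_{i\in\mathcal A}\bigwedge_{q'\in\Gamma_i}\hat K_iZ_{q'}\ \wedge\ \bigwedge_{t\in T}\Big(\mathit{int}_t\big(\bigvee_{q'\in\Gamma_t}Z_{q'}\big)\wedge\bigwedge_{q'\in\Gamma_t}\mathit{cl}_t(Z_{q'})\Big)\Big].$$
Let $\varphi^*$ be the disjunction, over $q\in Q_0$, of the sentences given by (G2).

**Step 1: $\varphi\to\varphi^*$ is valid.** By Lemma 22, applied to $\varphi\wedge\neg\varphi^*$, it suffices to consider Alexandrov models. Take the tree, the map $g$ and a run $\varrho$ from Lemma 23.2. Verifier maintains a node $v$, starting with the root, such that the current position is $(g(v),\varrho(v))$. She plays
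$$Y=\{(g(w),\varrho(w))\mid w\text{ a child of }v\}.$$
This is legal, with $\Gamma$ the set of states of these children. After Refuter's choice she moves to a corresponding child. Every play follows a branch of the run, so she wins.

**Step 2: $\Diamond\varphi\to\varphi^*$ is valid.** Let $f:M'\to M$ be an effort map. Let $\varepsilon$ be built from literals and variables by $\wedge,\vee,\mathit{int}_t,\mathit{cl}_t,\hat K_i,\mu,\nu$. Then
$$[\![\varepsilon]\!]^{M'}\subseteq f^{-1}[\![\varepsilon]\!]^M,$$
provided that this inclusion holds for the free variables of $\varepsilon$. The proof is by induction on $\varepsilon$. The map $f$ preserves $\sim_i$, and $f^{-1}$ commutes with interiors and closures. It also commutes with arbitrary unions and intersections, which handles fixed points through their ordinal approximants. The sentence $\varphi^*$ has this shape, so Step 2 follows from Step 1.

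**Step 3: $\varphi^*\to\Diamond\varphi$ is valid.** Let Verifier have a positional winning strategy in $M$ from $(x,q_0)$, where $q_0\in Q_0$. At a position $(y,q)$ reached by this strategy, let $Y(y,q)$ be her move, and let $\Gamma(y,q)\in\Delta(q)$ witness its legality.

Build a tree $W$ whose root carries $(x,q_0)$. A node carrying $(y,q)$ has one child for each $(y',q')\in Y(y,q)$ such that

- $q'\in\Gamma(y,q)$, and
- $y'\sim_iy$ for every agent $i$ such that $q'$ has kind $i$ or $t_i$.

Give a node $v$ carrying $(y,q)$ the label of $q$, and put $f(v)=y$. Write $\Gamma=\Gamma(y,q)$. The equation for $Z_q$ and the openness of cells yield:

(a) the states at the children of $v$ are exactly those in $\Gamma$;

(b) for each $q'\in\Gamma_t$, every $\tau_t$-neighbourhood of $f(v)$ contains $f(w)$ for some child $w$ of $v$ in state $q'$;

(c) the images of the $t$-children of $v$ cover a $\tau_t$-neighbourhood of $f(v)$.

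Every branch is a play of the winning strategy. With (a), this shows that the states form a run. So $W$ is good by Lemma 23.1.

Let $F_t(v)$ be the filter on $W$ whose base consists of the sets
$$\{w\mid w\text{ is a }t\text{-child of }v\text{ and }f(w)\in O\},\qquad f(v)\in O\in\tau_t .$$
Let $M'$ be $W$ with the induced topologies, its relations $\sim_i$, and the valuation pulled back along $f$. This valuation agrees with the labels, because of the conjuncts $\mathit{val}(q)$. Each $i$-cell is closed under taking $t_i$-children, and so is open. Thus $M'$ is a general model.

The map $f$ preserves each $\sim_i$ by the choice of children. It is continuous by the definition of the filters. To see that it is open, let $v$ belong to a set $O'$ that is open in the $t$-th topology of $M'$. Then $O'$ contains all $t$-children of $v$ lying over some neighbourhood of $f(v)$. By (c), the set $f[O']$ is a neighbourhood of $f(v)$. So $f$ is an effort map.

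Suppose the root falsifies $\varphi$ in $M'$. Apply Lemma 22 to $\neg\varphi$, taking each $R_t(v)$ from the displayed base. By (b), and since states determine tags, $R$ is a selection. So the root falsifies $\varphi$ in $M(W,R)$, contradicting goodness. Hence the root satisfies $\varphi$ in $M'$, and $M,x\models\Diamond\varphi$. ∎

## 7 Comparison to other work

For one agent, completeness and decidability on topological spaces are due to Georgatos [19] (see also [12]), and the agreement of effort with announcement is from [8]. Lemma 7 applies the finite-type idea behind these results inside each block. Multi-agent subset space semantics were developed in [28, 14, 15]. We know of no earlier determination of the complexity of multi-agent effort on topological spaces.

French and van Ditmarsch [17] proved arbitrary announcement logic undecidable, and [1] did so with two agents. Galimullin and Kuijer [18] proved that satisfiability is $\Sigma^1_1$-hard in the presence of common knowledge. Using a quantifier to force the squares of a grid to close comes from this work. Theorem 13 concerns a different quantifier, needs no common knowledge, and lies strictly above $\Pi^1_1$ already at depth one.

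That a submodel modality expresses well-foundedness is observed by Saveliev and Shapirovsky [27]. Two S5 modalities with propositional quantifiers give full second-order logic [2]. Public effort stops at second-order arithmetic because it cannot return to discarded states, which is what makes the proof of Theorem 8 work.

Private effort is a topological form of the refinement quantifier [11]. On Kripke models, Hales, French and Davies [22] eliminated that quantifier over multi-agent S5, and Hales [21] identified it with quantification over action models and synthesized the actions. Theorem 19 carries these ideas to topo-models, with a calculus based on the Moss–Parikh axioms.

Eliminating quantifiers by means of $\mu$-automata is the method of D'Agostino and Hollenberg [13], developed for other classes of Kripke models by French [16] and for refinement in [11]. The topological $\mu$-calculus with one topology and without effort is studied in [20, 6]. In Theorem 24, a point need not have a least neighbourhood, so a relational witness does not by itself give an interior map into the given space. Good trees and the filter topologies of Step 3 supply that map.

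## 8 Conclusions

Whether announcement captures effort depends on who sees the effort. Public effort by two agents is stronger than public announcement, and its logic is as complex as second-order arithmetic, even on the real line. Private effort is captured by finite epistemic actions. It gives a multi-agent version of the Moss–Parikh logic that has a finitary axiomatization, and that stays decidable with common knowledge and different observational powers.

Our results do not determine the complexity of the full announcement logic $APAL_{int}$ of [14], whose quantifier ranges only over definable open sets. For further research, we mention the exact complexity of $\mathsf{Priv}$, a natural calculus for $\mathcal L^\mu_\Box$, and notions of effort between the public and the private one.
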